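\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oX}{\overline{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Weyl laws on open manifolds by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moroianu's Weyl laws for the Dirac operator of a
conformally cusp metric. All three growth rates follow from a Hardy
inequality, a rescaling of the metric and dominated convergence.
\end{abstract}
\maketitle

\section{Introduction}

On a closed Riemannian spin manifold of dimension $n$ and volume $V$, the
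number of Dirac eigenvalues in $(-\lambda,\lambda)$ is asymptotic to
$c_nV\lambda^n$, where
$$c_n:=\frac{2^{[n/2]}\Vol(S^{n-1})}{n(2\pi)^n}.$$
On an open manifold the spectrum need not be discrete. For hyperbolic
manifolds of finite volume, B\"ar \cite{baer} found that discreteness is
decided by the spin structure on the cusps. Moroianu \cite{mor} proved
discreteness for a much larger class of metrics, which may be incomplete or of
infinite volume, and determined the growth of the eigenvalues. The purpose of
this note is to prove his theorem by elementary means.

Let $X$ be the interior of a compact spin manifold $\oX$ of dimension
$n\geq2$ with boundary $M$. Fix a smooth function $x\geq0$ on $\oX$ which
vanishes exactly on $M$, with $dx\neq0$ there. A Riemannian metric $g_0$ on
$X$ is a \emph{cusp metric} if, in coordinates $(x,y)$ near $M$,
\begin{equation}\label{cusp}
g_0=a_{00}\frac{dx^2}{x^4}+\sum_j a_{0j}\frac{dx}{x^2}dy_j
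+\sum_{i,j}a_{ij}dy_idy_j,
\end{equation}
where this quadratic form in $dx/x^2,dy_1,\ldots,dy_{n-1}$ is smooth and
positive definite up to $x=0$. The last sum restricts to a metric $h$ on $M$,
and we write $D^h$ for its Dirac operator in the induced spin structure. The
cusp metric is \emph{exact} if $a_{00}=1$ and $a_{0j}=0$ on $M$. Let $D_p$ be
the Dirac operator of
$$g_p:=x^{2p}g_0,$$
defined at first on smooth spinors with compact support in $X$.

\begin{theorem}[Moroianu]\label{thA}
Suppose that $g_0$ is exact, $D^h$ is invertible and $p>0$. Then $D_p$ is
essentially self-adjoint, and its closure has compact resolvent.
\end{theorem}

Let $N(\lambda)$ be the number of eigenvalues of $D_p$ in
$(-\lambda,\lambda)$, counted with multiplicity. The main result of
\cite{mor} is the following.

\begin{theorem}[Moroianu]\label{thB}
Under the same hypotheses, as $\lambda\to\infty$,
\begin{itemize}
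\item if $p>1/n$, then $N(\lambda)\sim c_n\Vol(X,g_p)\,\lambda^n$;
\item if $p=1/n$, then $N(\lambda)\sim nc_n\Vol(M,h)\,\lambda^n\log\lambda$;
\item if $0<p<1/n$, then
$$N(\lambda)\sim
\frac{\epsilon_n\,\Gamma\big(\frac{1-p}{2p}\big)\,
\zeta\big(D^h,\frac1p-1\big)}{2\sqrt\pi\,\Gamma\big(\frac1{2p}\big)}
\,\lambda^{1/p}.$$
\end{itemize}
Here $\zeta(D^h,s)=\Tr|D^h|^{-s}$, and $\epsilon_n$ is $1$ for odd $n$ and $2$
for even $n$.
\end{theorem}

The proof in \cite{mor} constructs the complex powers of $D_p^2$ in Melrose's
cusp pseudodifferential calculus, continues their trace meromorphically, and
applies the Tauberian theorems of Ikehara and Delange. Gol\'enia and Moroianu
\cite{gomo} treated magnetic Laplacians in the same way, and the recent
semiclassical laws of Ponge \cite{ponge} are built on this analysis. We know
of no other proof of Theorem \ref{thB}.

More classical methods have been applied to related scalar problems. Morame
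and Truc \cite{motr} obtained a Weyl law with remainder for magnetic
Laplacians when the ends are exactly warped products and $1/n<p\leq1$. They
combine Dirichlet--Neumann bracketing, separation of variables,
Sturm--Liouville estimates and the sharp Weyl laws on compact manifolds. Colin
de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite{cdht} found three similar
regimes for the Laplacian of certain singular metrics. They glue heat kernels
in a separable case and then pass to the general case by quasi-isometry.

Our strategy is to work directly with the spectral projection. The number
$N(\lambda)$ is the integral over $(X,\lambda^2g_p)$ of the local density of
states in the fixed interval $(-1,1)$. Seen from a point $z$, this manifold has
a shape governed by the single number
$$r=\lambda\,x(z)^p.$$
If $r\to\infty$ it converges to $\R^n$. If $r$ has a finite positive limit, it
converges to the cylinder $\R\times M$ dilated by that limit. The density of
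states passes to these limits (Proposition \ref{cont}), where it is computed by
the Fourier transform. The region where $r$ is small carries only a small
fraction of $N(\lambda)$, by a Hardy inequality (Proposition \ref{hardy}) which
also gives Theorem \ref{thA}. It then remains to integrate.

Thus we use no pseudodifferential calculus, heat kernel, Tauberian theorem or
boundary value problem, and we do not assume the Weyl law for compact
manifolds. The argument also covers non-exact cusp metrics (Section
\ref{general}). It gives neither a remainder estimate nor the meromorphic
continuation of the zeta function established in \cite{mor}.

The ingredients have precedents. The conformal reduction to $g_0$ is taken from
\cite{mor}, and the confining effect of an invertible $D^h$ already appears in
\cite{baer}. Rescaling followed by dominated convergence was applied to heat
kernels on metric measure spaces by Ambrosio, Honda and Tewodrose \cite{aht} and
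by Zhang and Zhu \cite{zz}. Dai, Honda, Pan and Wei \cite{dhpw} used dilations
in that setting to obtain non-classical growth rates. Controlling a reproducing
kernel by rescaled elliptic estimates is familiar from Berman's work on Bergman
kernels \cite{berman}. The first half of the proof of Proposition \ref{cont} is
the usual argument for strong resolvent convergence \cite[\S VIII.7]{rs}.

\section{Review of Dirac operators}

We recall the standard facts that will be used; a general reference is
\cite{lm}. We write $dg$ for the volume density of a metric $g$ and $D_g$ for
its Dirac operator. The letter $C$ denotes constants which may change from line
to line.

\subsection{Changing the metric}
Fix a spin structure and a metric $g$. For any other metric $g'$ there is a
unique positive $g$-symmetric endomorphism of the tangent bundle which takes
$g$-orthonormal frames to $g'$-orthonormal frames. It induces a fibrewise
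unitary identification of the spinor bundles \cite{bg}, which we always use.
The local formula for the Dirac operator shows that the coefficients of
$D_{g'}$ are then smooth functions of $g'$ and its first derivatives. In
particular, smooth convergence of metrics implies smooth convergence of these
coefficients. For functions $f>0$ and $\chi$ one has
\begin{equation}\label{conf}
D_{f^2g}=f^{-\frac{n+1}2}D_gf^{\frac{n-1}2},\qquad
D_g(\chi u)=\chi D_gu+c(d\chi)u,
\end{equation}
where $c$ is Clifford multiplication; the first formula is Hitchin's
\cite{hitchin}. If $g$ is complete, $D_g$ is essentially self-adjoint.

\subsection{The interior elliptic estimate}
Let $K$ be a compact subset of a relatively compact open set $U$. If
$u,D_gu,\ldots,D_g^ku$ are in $L^2(U)$, then $u$ is of class $H^k$ near $K$ and
\begin{equation}\label{ell}
\|u\|_{H^k(K)}\leq C\sum_{l=0}^k\|D_g^lu\|_{L^2(U)}.
\end{equation}
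The constant depends on $D_g$ only through its ellipticity constant and bounds
on finitely many derivatives of its coefficients. So it can be chosen uniformly
along a sequence of metrics converging smoothly on $\overline U$.

\section{The cylinder at infinity}

Until Section \ref{general} we assume the hypotheses of Theorem \ref{thA}. Set
$t:=1/x$. This function is proper on $X$ and bounded below by a positive
constant. A collar of $M$ identifies $\{t\geq t_0\}$, for some $t_0>1$, with
the subset $[t_0,\infty)\times M$ of the cylinder
$$Z:=\R\times M,\qquad g_Z:=dt^2+h,$$
endowed with the product spin structure. Since $dx/x^2=-dt$ and the
coefficients in \eqref{cusp} are smooth functions of $(1/t,y)$,
\begin{equation}\label{asym}
g_0-g_Z=O(1/t),\quad\text{together with all derivatives in $(t,y)$.}
\end{equation}

Let $D_Z$ be the Dirac operator of $g_Z$. The spinor bundle of $Z$ is the
pull-back of $\epsilon_n$ copies of that of $M$, and
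\begin{equation}\label{square}
D_Z^2=-\partial_t^2+(D^h)^2.
\end{equation}
Hence $\|D_Zv\|^2=\|\partial_tv\|^2+\|D^hv\|^2$ in $L^2(Z)$ for smooth spinors
$v$ with compact support. As $D^h$ is elliptic and invertible,
$\|\psi\|_{H^1(M)}\leq C\|D^h\psi\|_{L^2(M)}$, and therefore
\begin{equation}\label{gap}
\|v\|_{H^1(Z)}\leq C\|D_Zv\|_{L^2(Z)}.
\end{equation}

\section{A Hardy inequality}

In this section $\|\cdot\|$ is the norm of $L^2(X,g_p)$.

\begin{prop}\label{hardy}
There is a constant $C$ such that, whenever $u$ and the distribution $D_pu$ are
in $L^2(X,g_p)$,
\begin{equation}\label{H}
\|t^pu\|\leq C(\|D_pu\|+\|u\|).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $u$ is smooth with compact support in $\{t>T\}$, and put
$v:=t^{p-np/2}u$. From $dg_p=t^{-np}dg_0$ and \eqref{conf} we get
$$\|t^pu\|=\|v\|_{L^2(g_0)},\qquad \|D_pu\|=\|Pv\|_{L^2(g_0)},$$
where $P:=t^{p/2}D_0t^{-p/2}=D_0-\frac p{2t}c(dt)$. By \eqref{asym}, the $L^2$
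norms of $g_0$ and $g_Z$ are equivalent, and $P-D_Z$ is a first-order operator
with coefficients $O(1/t)$. For a large fixed $T$ we may therefore replace
$D_Z$ by $P$ in \eqref{gap}. This gives $\|t^pu\|\leq C\|D_pu\|$.

Next let $u$ be smooth with any compact support. Fix a smooth function $\eta$,
supported in $\{t>T\}$ and equal to $1$ for $t\geq T+1$. The previous estimate
applies to $\eta u$, while $d\eta$ and $t^p(1-\eta)$ are bounded. So \eqref{H}
holds for $u$, and by density for all compactly supported $H^1$ spinors.

In general $u$ is locally $H^1$, by \eqref{ell}. Put $\kappa:=p/(p+1)$, and
consider the compactly supported $C^1$ functions
$$\chi_R:=\max(1-t/R,0)^{p+1},$$
which increase to $1$ as $R\to\infty$. Since $|dt|_{g_p}\leq Ct^p$,
\begin{equation}\label{dchi}
|d\chi_R|_{g_p}\leq CR^{-1}t^p\chi_R^\kappa.
\end{equation}
Now $t\leq R$ on the support of $\chi_R$, while $p-1\leq p\kappa$ and
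$\kappa<1$. So for every $\delta>0$,
$$|d\chi_R|_{g_p}\leq C(t^p\chi_R)^\kappa\leq\delta\,t^p\chi_R+C_\delta,$$
with $C_\delta$ independent of $R$. Applying \eqref{H} to $\chi_Ru$ yields
$$\|t^p\chi_Ru\|\leq
C\big(\|D_pu\|+\delta\|t^p\chi_Ru\|+(C_\delta+1)\|u\|\big).$$
Choose $\delta=1/(2C)$, absorb the middle term in the left-hand side, and let
$R\to\infty$.
\end{proof}

\section{The density of states}

Let $(Y,g)$ be a Riemannian spin manifold whose Dirac operator is essentially
self-adjoint, and let $\Pi_g$ be the spectral projection of $D_g$ for the
interval $(-1,1)$. We have $\|D_g^l\Pi_gu\|\leq\|u\|$ in $L^2(Y,g)$ for all
$l$. By \eqref{ell} and the Sobolev embedding, $\Pi_gu$ is smooth, and for
compact $K\subset Y$,
\begin{equation}\label{C1}
\|\Pi_gu\|_{C^1(K)}\leq C\|u\|.
\end{equation}

\begin{defi}
The \emph{density of states} $e_g(z)$ is the trace of the Schwartz kernel of
$\Pi_g$ at $(z,z)$. In other words, $e_g(z)=\sum_i|u_i(z)|^2$, where $(u_i)$ is
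an orthonormal basis of the range of $\Pi_g$.
\end{defi}

For $\sigma$ in an orthonormal basis of the fibre at $z$, consider the bounded
functional $u\mapsto\langle(\Pi_gu)(z),\sigma\rangle$ on $L^2$. By Parseval's
identity, $e_g(z)$ is the sum of the squared norms of these functionals; in
particular it is finite. For a constant $r>0$ we have $D_{r^2g}=r^{-1}D_g$, and
the volume is multiplied by $r^n$. Thus $r^ne_{r^2g}(z)$ is the trace at
$(z,z)$ of the kernel, with respect to $dg$, of the spectral projection of
$D_g$ for $(-r,r)$.

\begin{example}\label{flat}
On Euclidean $\R^n$ the square of the Dirac operator is the Fourier multiplier
$|\xi|^2$, acting on $2^{[n/2]}$ components. There are no eigenvalues, and the
density of states is $2^{[n/2]}(2\pi)^{-n}\Vol\{|\xi|<1\}=c_n$.
\end{example}

\begin{example}\label{cyl}
Let $(\psi_k)$ be an orthonormal eigenbasis for the sum of $\epsilon_n$ copies
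of $D^h$, with eigenvalues $\mu_k$. Expand spinors on $Z$ in this basis and
take the Fourier transform in $t$. By \eqref{square}, $D_Z^2$ becomes
multiplication by $\xi^2+\mu_k^2$. So $D_Z$ has no eigenvalues, and
$$r^ne_{r^2g_Z}(0,y)=\frac1{2\pi}\sum_k|\psi_k(y)|^2
\int_{\xi^2+\mu_k^2<r^2}d\xi.$$
Integrating over $M$, we obtain
\begin{equation}\label{nu}
\nu(r):=r^n\int_Me_{r^2g_Z}(0,y)\,dh
=\frac1{2\pi}\int_\R\#\{k:\xi^2+\mu_k^2<r^2\}\,d\xi.
\end{equation}
Note that $\nu(r)=0$ for small $r$, since $D^h$ is invertible.
\end{example}

\begin{defi}
We write $(Y_j,g_j,z_j)\to(Y,g,z)$ if open subsets $U_j\subset Y$ can be
identified, as spin manifolds, with open neighborhoods of $z_j$ in $Y_j$ so
that: every compact subset of $Y$ lies in $U_j$ for large $j$, the metrics
$g_j$ converge to $g$ smoothly on compact sets, and $z_j\to z$.
\end{defi}

Nothing is required here of the geometry of $Y_j$ outside $U_j$.

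\begin{prop}\label{cont}
Suppose that $(Y_j,g_j,z_j)\to(Y,g,z)$, that all the Dirac operators are
essentially self-adjoint, and that $\pm1$ are not eigenvalues of $D_g$. Then
$e_{g_j}(z_j)\to e_g(z)$.
\end{prop}

\begin{proof}
Operators, norms and inner products carry an index $j$ on $Y_j$ and no index on
$Y$. Let $\phi$ be a smooth compactly supported spinor on $Y$. For large $j$ it
is also a spinor on $Y_j$, and we first show that
\begin{equation}\label{weak}
\|\Pi_j\phi\|_j\to\|\Pi\phi\|.
\end{equation}
Fix $w\in\C\setminus\R$ and $\delta>0$. As $D$ is essentially self-adjoint,
there is a smooth compactly supported $\psi$ with $\|(D-w)\psi-\phi\|<\delta$.
Then also $\|(D_j-w)\psi-\phi\|_j<\delta$ for large $j$. Thus $(D-w)^{-1}\phi$
and $(D_j-w)^{-1}\phi$ are both within $\delta/|\operatorname{Im}w|$ of $\psi$,
each in its own $L^2$ space. Since $(\psi,\phi)_j\to(\psi,\phi)$ and $\delta$ is
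arbitrary,
$$((D_j-w)^{-1}\phi,\phi)_j\to((D-w)^{-1}\phi,\phi).$$
In terms of the spectral measures $m_j$ and $m$ of $\phi$, this says that
$\int f\,dm_j\to\int f\,dm$ for $f(s)=(s-w)^{-1}$. These functions span a dense
subspace of $C_0(\R)$, and the total masses $\|\phi\|_j^2$ are bounded, so the
convergence holds for all $f\in C_0(\R)$. As $m(\{\pm1\})=0$, it also holds for
the indicator function of $(-1,1)$. This proves \eqref{weak}.

Now let $\sigma$ be a member of a smooth orthonormal frame of the spinor bundle
near $z$, and define
$$\ell_j(u):=\langle\Pi_ju,\sigma\rangle(z_j),\qquad
\ell(u):=\langle\Pi u,\sigma\rangle(z).$$
It suffices to show that $\|\ell_j\|\to\|\ell\|$. For small $\delta>0$, take a
smooth function $\beta\geq0$ supported in the $\delta$-ball about $z$, with
$\int\beta\,dg=1$, and put $\phi:=\beta\sigma$. The constant in \eqref{ell},
and hence the one in \eqref{C1}, is uniform in $j$. So the function
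$\langle\Pi_ju,\sigma\rangle$ has $C^1$ norm at most $C\|u\|_j$ on a fixed ball
about $z$. Since $z_j\to z$ and $dg_j\to dg$, for large $j$ and all $u$ we have
$$|\ell_j(u)-(u,\Pi_j\phi)_j|
=\Big|\ell_j(u)-\int\langle\Pi_ju,\sigma\rangle\beta\,dg_j\Big|
\leq C\delta\|u\|_j,$$
with $C$ independent of $\delta$ and $j$. Hence $\|\ell_j\|$ is within $C\delta$
of $\|\Pi_j\phi\|_j$. In the same way $\|\ell\|$ is within $C\delta$ of
$\|\Pi\phi\|$. Apply \eqref{weak} and let $\delta\to0$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $u$ be in the domain of the adjoint, so that $u$ and $D_pu$ are in
$L^2(X,g_p)$. By \eqref{dchi} and Proposition \ref{hardy},
$$\|c(d\chi_R)u\|\leq CR^{-1}\|t^pu\|\to0\quad\text{as }R\to\infty.$$
Hence $\chi_Ru\to u$ in the graph norm. Each $\chi_Ru$ is a compactly supported
$H^1$ spinor, so it lies in the domain of the closure of $D_p$. This proves
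essential self-adjointness.

The unit ball of the graph norm is precompact in $L^2(\{t\leq T\})$ for every
$T$, by \eqref{ell} and Rellich's lemma. By \eqref{H}, its elements have norm at
most $CT^{-p}$ on $\{t>T\}$. It is therefore precompact in $L^2(X,g_p)$.
\end{proof}

We may now consider $e_\lambda:=e_{\lambda^2g_p}$. If $(u_i)$ is an orthonormal
basis of $L^2(X,g_p)$ with $D_pu_i=E_iu_i$, then
\begin{equation}\label{elam}
\lambda^ne_\lambda(z)=\sum_{|E_i|<\lambda}|u_i(z)|^2.
\end{equation}

\begin{lemma}\label{limits}
Let $\lambda_j\to\infty$, $z_j\in X$ and $r_j:=\lambda_jx(z_j)^p$.
\begin{itemize}
\item[(a)] If $r_j\to\infty$, then $e_{\lambda_j}(z_j)\to c_n$.
\item[(b)] If $r_j\to r\in(0,\infty)$ and $z_j=(t_j,y_j)$ with $y_j\to y$, then
$e_{\lambda_j}(z_j)\to e_{r^2g_Z}(0,y)$.
\end{itemize}
Moreover, for each $\rho>0$ the functions $e_\lambda$ are bounded on
$\{\lambda x^p\geq\rho\}$, uniformly for large $\lambda$.
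\end{lemma}

\begin{proof}
Write $\lambda_j^2g_p=r_j^2\gamma_j$ with $\gamma_j:=x(z_j)^{-2p}g_p$. Suppose
that $z_j=(t_j,y_j)$ with $t_j\to\infty$ and $y_j\to y$. The translation
$\tau_j(t,y):=(t+t_j,y)$ pulls $\gamma_j$ back to
$(1+t/t_j)^{-2p}\tau_j^*g_0$, so \eqref{asym} gives
\begin{equation}\label{tocyl}
(X,\gamma_j,z_j)\to(Z,g_Z,(0,y)).
\end{equation}
In case (b) we do have $t_j\to\infty$. Hence $(X,\lambda_j^2g_p,z_j)$ converges
to $(Z,r^2g_Z,(0,y))$, and Proposition \ref{cont} applies by Example \ref{cyl}.

For (a) we may pass to a subsequence along which either $z_j$ converges in $X$
or \eqref{tocyl} holds. In both cases $(X,\gamma_j,z_j)$ has a limit
$(Y,\gamma,z)$. Take an oriented coordinate ball about $z$ in which $\gamma(z)$
is the identity matrix. The maps $v\mapsto z_j+v/r_j$ pull $r_j^2\gamma_j$ back
to the metrics with matrices $\gamma_j(z_j+v/r_j)$. These tend to the identity,
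smoothly on compact subsets of $\R^n$. A ball has only one spin structure, so
$(X,\lambda_j^2g_p,z_j)$ converges to Euclidean space. Now use Proposition
\ref{cont} and Example \ref{flat}.

If the last assertion were false, there would be sequences with
$\lambda_j\to\infty$, $r_j\geq\rho$ and $e_{\lambda_j}(z_j)\to\infty$. A
subsequence would contradict (a) or (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $\rho\in(0,1)$ be so small that $\nu$ vanishes on $(0,\rho]$, and set
$$N^\rho(\lambda):=\lambda^n\int_{\{\lambda x^p\geq\rho\}}e_\lambda\,dg_p.$$
On the rest of $X$ we have $\rho t^p/\lambda>1$. So \eqref{elam} and
\eqref{H} give, for $\lambda\geq1$,
$$0\leq N(\lambda)-N^\rho(\lambda)
\leq\frac{\rho^2}{\lambda^2}\sum_{|E_i|<\lambda}\|t^pu_i\|^2
\leq C\rho^2N(\lambda),$$
with $C$ independent of $\rho$ and $\lambda$. For small $\rho$ this means
$$N^\rho\leq N\leq(1-C\rho^2)^{-1}N^\rho.$$
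It is therefore enough to prove the stated asymptotics for each $N^\rho$, and
then let $\rho\to0$. We do this by dominated convergence, using the bound on
$e_\lambda$ from Lemma \ref{limits}.

\smallskip
\emph{The case $p>1/n$.} The volume of $g_p$ is finite, and $e_\lambda\to c_n$
pointwise by Lemma \ref{limits}(a). Hence
$\lambda^{-n}N^\rho(\lambda)\to c_n\Vol(X,g_p)$.

\smallskip
For the other two cases, write $dg_0=J\,dt\,dh$ on $\{t\geq t_0\}$, where
$J=1+O(1/t)$. The compact set $\{t\leq t_0\}$ contributes $O(\lambda^n)$, so
\begin{equation}\label{end}
N^\rho(\lambda)=\int_{t_0}^{(\lambda/\rho)^{1/p}}\!\!\int_M
(\lambda t^{-p})^n(e_\lambda J)(t,y)\,dh\,dt+O(\lambda^n).
\end{equation}

\emph{The case $p=1/n$.} The substitution $t=\lambda^s$ turns the integral in
\eqref{end} into
$$\lambda^n\log\lambda\int_{I_\lambda}\int_M
(e_\lambda J)(\lambda^s,y)\,dh\,ds,$$
where $I_\lambda$ is an interval whose endpoints tend to $0$ and $n$. For
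$0<s<n$ we have $\lambda t^{-p}=\lambda^{1-s/n}\to\infty$, so the integrand
tends to $c_n$ by Lemma \ref{limits}(a). The double integral thus tends to
$nc_n\Vol(M,h)$.

\smallskip
\emph{The case $p<1/n$.} The substitution $t=\lambda^{1/p}s$ turns the integral
in \eqref{end} into
$$\lambda^{1/p}\int_{t_0\lambda^{-1/p}}^{\rho^{-1/p}}\int_M
s^{-np}(e_\lambda J)(\lambda^{1/p}s,y)\,dh\,ds.$$
Here $\lambda t^{-p}=s^{-p}$, and $s^{-np}$ is integrable at $0$. By Lemma
\ref{limits}(b) and the choice of $\rho$, the double integral has the finite
limit
$$\int_0^{\rho^{-1/p}}\nu(s^{-p})\,ds=\int_0^\infty\nu(s^{-p})\,ds.$$
Insert \eqref{nu} and integrate first in $s$. The result is
\begin{align*}
\frac1{2\pi}\sum_k\int_\R(\xi^2+\mu_k^2)^{-\frac1{2p}}d\xi
&=\frac1{2\pi}\sum_k|\mu_k|^{1-\frac1p}\int_\R(1+\xi^2)^{-\frac1{2p}}d\xi\\
&=\frac{\epsilon_n\,\zeta\big(D^h,\frac1p-1\big)}{2\pi}\cdot
\frac{\sqrt\pi\,\Gamma\big(\frac{1-p}{2p}\big)}{\Gamma\big(\frac1{2p}\big)}
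\end{align*}
by Euler's Beta integral. This is the required constant.
\end{proof}

\section{Non-exact cusp metrics}\label{general}

The last section of \cite{mor} extends the Weyl laws to arbitrary cusp metrics
with invertible normal operator. The proof above adapts to this setting with
little change.

Let $g_0$ be any cusp metric. Define $g_Z$ by setting $x=0$ in the coefficients
of \eqref{cusp} and replacing $dx/x^2$ by $-dt$. This metric on $Z$ is invariant
under translations, and \eqref{asym} still holds. Its volume density is
$dt\,d\omega$ for a density $d\omega$ on $M$, which equals $dh$ in the exact
case. The \emph{normal operator} is
$$\cN(\xi)\psi:=e^{i\xi t}D_Z(e^{-i\xi t}\psi),$$
acting on spinors $\psi$ independent of $t$. It is affine in $\xi$, and for real
$\xi$ it is a self-adjoint elliptic operator in $L^2(M,d\omega)$.

\begin{theorem}
Let $p>0$, and suppose that $\cN(\xi)$ is invertible for all $\xi\in\R$. Then
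$D_p$ is essentially self-adjoint with compact resolvent, and
$$N(\lambda)\sim\begin{cases}
c_n\Vol(X,g_p)\,\lambda^n&\text{if }p>1/n,\\[2pt]
nc_n\big(\int_Md\omega\big)\,\lambda^n\log\lambda&\text{if }p=1/n,\\[2pt]
\frac1{2\pi}\big(\int_\R\Tr|\cN(\xi)|^{-1/p}d\xi\big)\,\lambda^{1/p}
&\text{if }p<1/n.
\end{cases}$$
\end{theorem}

\begin{proof}
Replace $dh$ by $d\omega$ throughout. Only \eqref{gap} and Example \ref{cyl}
need new arguments. Applying \eqref{ell} to $e^{-i\xi t}\psi$, with $k=1$ and
$K=[0,1]\times M$, gives
\begin{equation}\label{param}
\|\psi\|_{H^1(M)}+|\xi|\,\|\psi\|\leq C(\|\cN(\xi)\psi\|+\|\psi\|)
\end{equation}
uniformly in $\xi\in\R$. After increasing $C$ we can drop the last term. Indeed,
for large $|\xi|$ it is absorbed in the left-hand side, and for bounded $\xi$ it
is controlled by $\|\cN(\xi)\psi\|$, by invertibility and continuity.
Plancherel's theorem now yields \eqref{gap}.

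By \eqref{param}, for each $r$ the operator $\cN(\xi)$ has no eigenvalue in
$[-r,r]$ when $|\xi|$ is large. So for fixed $E\in\R$, the analytic Fredholm
theorem shows that $\cN(\xi)-E$ is invertible outside a discrete set of $\xi$.
The Fourier transform in $t$ conjugates $D_Z$ to the family $\cN(\xi)$. It
follows that $D_Z$ has no eigenvalues, and that \eqref{nu} becomes
$$\nu(r)=\frac1{2\pi}\int_\R
\#\{\text{eigenvalues of $\cN(\xi)$ in }(-r,r)\}\,d\xi.$$
This vanishes for small $r$, since the inverses $\cN(\xi)^{-1}$ are uniformly
bounded. Section \ref{proofs} now applies, and its last computation reads
\[\int_0^\infty\nu(s^{-p})\,ds
=\frac1{2\pi}\int_\R\Tr|\cN(\xi)|^{-1/p}\,d\xi.\qedhere\]
\end{proof}

\end{document}
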